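\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-1}
\begin{document}

\title{Coefficient of performance at maximum figure of merit and its bounds for Markovian Carnot-like refrigerators at arbitrary speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The figure of merit of Carnot-like refrigerators governed by a master equation is optimized with no slow-driving approximation and no postulated dissipation law. Besides local detailed balance, the rates are only required not to increase with the energy cost of a jump. When every transition can be driven and the whole cycle is optimized, the coefficient of performance is at most $[\sqrt{(6+X)^2+8(4+X)\varepsilon_c}-(6+X)]/4$. Here $\varepsilon_c$ is the Carnot value, and $X$ is determined by the two end states of the cycle and the longest loop of transitions. The known low-dissipation bound $(\sqrt{9+8\varepsilon_c}-3)/2$ is the value at $X=0$. A two-level refrigerator exceeds that value at every temperature ratio, and shows that the implicit form of our bound has the optimal dependence on $X$ for large $X$. For prescribed end states, a sharp bound is obtained in terms of the largest affinity.
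\end{abstract}
\maketitle

\emph{Introduction}.--Since the work of Curzon and Ahlborn~\cite{CA}, a central aim of finite-time thermodynamics has been to bound the efficiency of optimized thermal machines without solving their dynamics. For engines whose entropy production in each isothermal step is inversely proportional to its duration, Esposito \emph{et al.}~\cite{Esposito} found that the efficiency at maximum power cannot exceed $\eta_C/(2-\eta_C)$, where $\eta_C=1-T_c/T_h$.

For refrigerators, Yan and Chen~\cite{YanChen} proposed to maximize the product $\chi$ of the coefficient of performance (COP) and the cooling rate. De Tom\'as \emph{et al.}~\cite{Tomas} did so for symmetric low dissipation. Wang \emph{et al.}~\cite{Wang} removed the symmetry and proved that the COP at maximum $\chi$ satisfies
\begin{equation}\label{LD}
0\le\varepsilon_\ast\le\varepsilon_0\equiv(\sqrt{9+8\varepsilon_c}-3)/2,
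\end{equation}
with $\varepsilon_c=T_c/(T_h-T_c)$. They left the extension beyond low dissipation for future work. The same bounds were later found with nonadiabatic dissipation~\cite{Hu} and for minimally nonlinear refrigerators~\cite{IOCR}. Nilavarasi and Ponmurugan~\cite{NP} generalized them to an entropy production proportional to $t^{-\nu}$, where $t$ is the duration of a step.

Each of these bounds rests on an assumed form of the dissipation, and the form matters. Izumida~\cite{Izumida} recently showed that terms of order $t^{-2}$ already change the efficiency at maximum power at order $\eta_C^2$. On the microscopic side, Erdman \emph{et al.}~\cite{Erdman} proved that two-level machines reach maximum power in infinitely fast cycles, and that energy-filtering rates bring them arbitrarily close to the Carnot limit. Two questions follow: (i) Does Eq.~\eqref{LD} survive the exact optimization of a microscopic refrigerator with ordinary rates? (ii) If it does not, is there a bound that holds at any speed and does not depend on the rate law? We answer the first question negatively and the second affirmatively. Our main result is Eq.~\eqref{main}. It retains the square-root growth with $\varepsilon_c$, but the coefficient $\sqrt2$ becomes $\sqrt{2+X/2}$.

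\emph{Model}.--The working substance has $d$ states, connected by the links of a graph. We set $k_B=1$. In contact with reservoir $\alpha=c,h$, a jump $i\to j$ draws the heat $T_\alpha\omega_{ij}$ from the reservoir, where $\omega_{ji}=-\omega_{ij}$. It occurs at the rate $k^\alpha_{ij}(\omega_{ij})$. On each link coupled to that reservoir the rates are positive, continuously differentiable, and satisfy
\begin{equation}\label{rates}
k^\alpha_{ij}(\omega)=e^{-\omega}k^\alpha_{ji}(-\omega),\qquad
\mathrm{d}k^\alpha_{ij}/\mathrm{d}\omega\le0
\end{equation}
in both directions. Examples are Glauber rates $\propto1/(e^\omega+1)$, Ohmic rates $\propto\omega/(e^\omega-1)$, and Arrhenius rates with any load-sharing factor in $[0,1]$. The law and its prefactor may differ between links and between reservoirs.

We consider two kinds of driving. In \emph{level control}, $\omega_{ij}=(E_j-E_i)/T_\alpha$ with freely chosen energies $E_i(t)$. In \emph{link control}, each $\omega_{ij}(t)$ is freely chosen, so that nonconservative forces are allowed~\cite{Remlein}. The two coincide when the graph is a tree, as for two-level systems, ladders and stars. Protocols are bounded measurable functions of time, and all probabilities $p_i(t)$ are positive.

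Dropping the index $\alpha$, the master equation is $\dot p_i=-\sum_jJ_{ij}$ with $J_{ij}=p_ik_{ij}(\omega_{ij})-p_jk_{ji}(-\omega_{ij})$. In terms of the affinity $f=f_{ij}=\ln(p_i/p_j)-\omega_{ij}$, the current has two equivalent forms,
\begin{align}
J_{ij}&=(1-e^{-f})\,p_i\,k_{ij}\big(\ln(p_i/p_j)-f\big)\nonumber\\
&=(e^{f}-1)\,p_j\,k_{ji}\big(\ln(p_j/p_i)+f\big).\label{current}
\end{align}
Regard $J_{ij}$ as a function of $p_i$, $p_j$ and $f>0$. Equations~\eqref{rates} and \eqref{current} give the two properties that we need.

(P1) $J_{ij}$ is homogeneous of degree one in $(p_i,p_j)$. It is nondecreasing in $p_j$ by the first form, and in $p_i$ by the second.

(P2) $J_{ij}/(1-e^{-f})$ is nondecreasing in $f$.

Sums without indices will run over the links, each oriented along its instantaneous current so that $J,f\ge0$. The entropy $S(p)=-\sum_ip_i\ln p_i$ obeys $\dot S=\sum J\omega+\sum Jf$. The cycle has the four steps used in Ref.~\cite{Wang}.

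(S1) Cold contact. During a time $t_c$ the distribution moves from $p^A$ to $p^B$. The absorbed heat is
\begin{equation}\label{Qc}
Q_c=T_c(\Delta S-L_c),
\end{equation}
where $\Delta S=S(p^B)-S(p^A)$ and $L_c=\int_0^{t_c}\sum Jf\,\mathrm{d}t$.

(S2) Adiabatic switch. The substance is connected instantaneously to the hot reservoir, with its distribution unchanged.

(S3) Hot contact. During a time $t_h$ the distribution returns to $p^A$ along any path. The released heat is
\begin{equation}\label{Qh}
Q_h=T_h(\Delta S+L_h),
\end{equation}
where $L_h=\int_{t_c}^{\tau}\sum Jf\,\mathrm{d}t$ and $\tau=t_c+t_h$.

(S4) Adiabatic switch. The substance is reconnected to the cold reservoir in the same way.

\emph{Optimizing the figure of merit}.--Let $R=Q_c/\tau$ and $P=(Q_h-Q_c)/\tau$. A cycle with $R>0$ has the COP $R/P$ and the figure of merit $\chi=R^2/P$. We first replace $\chi$ by a linear objective, as is common in fractional programming~\cite{Dinkelbach}.

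Consider a family of cycles on which $\chi$ has a finite positive supremum $\chi_m$. For any number $0<\varepsilon\le\varepsilon_c$, every member satisfies
\begin{equation}\label{linear}
2R-\varepsilon P\le\chi_m/\varepsilon .
\end{equation}
For $R>0$ this follows from $P\ge R^2/\chi_m$. For $R\le0$ the left side is nonpositive, because Eqs.~\eqref{Qc} and \eqref{Qh} imply $P\ge R/\varepsilon_c$.

The supremum need not be attained at a finite period~\cite{Erdman}. We therefore define $\varepsilon_\ast$ as the limit of the COP along any sequence with $\chi\to\chi_m$ for which this limit exists. An optimal cycle is the special case of a constant sequence. Since we seek upper bounds, we assume $\varepsilon_\ast>0$. Then $R\to\chi_m/\varepsilon_\ast$ and $P\to\chi_m/\varepsilon_\ast^2$, so the sequence saturates Eq.~\eqref{linear} at $\varepsilon=\varepsilon_\ast$. It is thus also a maximizing sequence for
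\begin{equation}\label{G}
G\equiv\frac{2R-\varepsilon_\ast P}{(2+\varepsilon_\ast)T_c}
=\frac{\eta\Delta S-L_c-\mu L_h}{\tau},
\end{equation}
whose supremum is positive. Here
\begin{equation}\label{mu}
\mu=\frac{\varepsilon_\ast(1+\varepsilon_c)}{(2+\varepsilon_\ast)\varepsilon_c}\in(0,1),\qquad\eta=1-\mu
\end{equation}
are held fixed when cycles are compared.

The fraction $(L_c+L_h)/(\Delta S+L_h)$ depends only on the COP $\varepsilon$ of a cycle, and equals
\begin{equation}\label{z}
z(\varepsilon)=\frac{\varepsilon_c-\varepsilon}{\varepsilon_c(1+\varepsilon)}.
\end{equation}
Writing $z_\ast=z(\varepsilon_\ast)$, substitution gives
\begin{equation}\label{N}
\frac{\eta}{z_\ast}-1=N(\varepsilon_\ast),\quad
N(\varepsilon)\equiv\frac{\varepsilon(1+\varepsilon_c)}{(2+\varepsilon)(\varepsilon_c-\varepsilon)}.
\end{equation}
The function $N$ increases from $0$ to $\infty$ on $(0,\varepsilon_c)$, and the upper bound in Eq.~\eqref{LD} is the statement $N(\varepsilon_\ast)\le1$. We shall also use the increasing convex functions
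\begin{equation}
\phi(y)=(e^y-1)/y,\qquad g(y)=y+e^y-1,
\end{equation}
with $\phi(0)=1$. The function $g$ is familiar from single-step molecular motors with extreme load sharing~\cite{Schmiedl,VKL}.

\emph{Bound for prescribed end states}.--Take either kind of control on any graph. Suppose that a cycle maximizes $\chi$ at fixed $p^A$ and $p^B$, and that its affinities do not exceed $F$.

Let the same path $p(t)$ be traversed $s$ times faster, with $s$ near $1$. Put $c=\partial J/\partial f>0$ and $u=\partial f/\partial s$ at $s=1$. In link control we multiply each current by $s$, so $c_{ij}u_{ij}=J_{ij}$. In level control, $f_{ij}$ is a difference of the state variables $\ln p_i+E_i/T_\alpha$. The derivative of $-\dot p$ with respect to these variables is the graph Laplacian with weights $c$, which is invertible up to constants on each connected component. The implicit function theorem therefore supplies the new protocol, uniformly in $t$, and $\sum_jc_{ij}u_{ij}=\sum_jJ_{ij}$.

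In both cases $\sum cuf=\sum Jf$ and $\sum cu^2=\sum Ju$. For level control this uses that $f$ and $u$ are differences of state variables. Property (P2) gives $J/c\le e^f-1$, so the Cauchy--Schwarz inequality yields
\begin{equation}
\sum Ju\le\sum J^2/c\le\phi(F)\sum Jf .
\end{equation}
The entropy production rate thus has an $s$-derivative of at most $[1+\phi(F)]\sum Jf$. The condition $\partial G/\partial s=0$ now implies $\eta\Delta S\le[1+\phi(F)](L_c+\mu L_h)$. Adding $\eta L_h$ to both sides gives $\eta\le[1+\phi(F)]z_\ast$, that is,
\begin{equation}\label{fixed}
N(\varepsilon_\ast)\le(e^F-1)/F .
\end{equation}
This reduces to Eq.~\eqref{LD} as $F\to0$. It has the form of the power-law bound of Ref.~\cite{NP} with $\nu=\phi(F)$, although no power law has been assumed.

\emph{Bounds of COP at maximum figure of merit}.--Equation~\eqref{fixed} requires knowledge of the affinities along the optimal protocol, and one strongly driven link makes it weak. We now remove this dependence for link control, which includes level control on trees. The optimization runs over all protocols, durations and end states.

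Let $n=1$ for a tree. Otherwise let $n+1\le d$ be the length of the longest simple loop of the graph. Let $x$ be the largest value of $-\ln p_i^A$ among the states that carry current during the cycle. We assume that
\begin{equation}\label{X}
n(x+\Delta S)\le X
\end{equation}
along the maximizing sequence. Note that $\Delta S\le\ln d$. If $p^A$ is written as a Gibbs state with level spread $\Delta E$ at temperature $T$, then $x\le\Delta E/T+\ln d$.

The idea is to speed up only the weakly driven links. The others keep their currents, and the resulting mismatch is absorbed by a small reserve of probability. We carry this out in four steps for a cycle of the sequence with $G>0$.

(a) \emph{Stressed links.} Put $\mu_c=1$ and $\mu_h=\mu$, and define thresholds $F_c<F_h$ by
\begin{equation}\label{threshold}
\mu_\alpha\,g(F_\alpha)=\eta X .
\end{equation}
Call a link stressed at time $t$ if its affinity exceeds the threshold of the reservoir then in contact. Let $M$ be the time-integrated current through all stressed links. Then
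\begin{equation}\label{Lambda}
\sum_\alpha\int_\alpha\sum_{\rm unstressed}\frac{Jf}{F_\alpha}\,\mathrm{d}t\le\Lambda-M,\quad
\Lambda\equiv\frac{L_c}{F_c}+\frac{L_h}{F_h},
\end{equation}
where $\int_\alpha$ extends over the contact with reservoir $\alpha$.

(b) \emph{The reserve.} Let $J^+_{ij}=\max(J_{ij},0)$ and $A_{ij}=\int_0^\tau J^+_{ij}\mathrm{d}t$. By periodicity, the flow $A$ is balanced at every state. A balanced nonnegative flow is a nonnegative combination of simple directed loops~\cite{FF}. Here $i\to j\to i$ counts as a loop, and every loop has at most $n+1$ jumps.

Assign to each jump $i\to j$ of each loop an independent time with probability density $J^+_{ij}(t)/A_{ij}$. This gives a weighted ensemble of timed loops whose total jump intensity is $J^+_{ij}(t)$. Retain the timed loops that contain at least one stressed jump. Their total weight is at most $M$. Their jump intensity $B_{ij}(t)$ satisfies $0\le B_{ij}\le J^+_{ij}$, with $B_{ij}=J^+_{ij}$ on stressed links.

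For each retained loop, place its weight on each of its states from the time at which the loop leaves that state until the time at which it enters it. Time is read modulo $\tau$. A state is then occupied at $t=0$ exactly when its entry time precedes its exit time. This cannot hold for all states of a loop, since the times would increase all the way around. Each loop therefore occupies at most $n$ states at $t=0$. Summing over the retained loops gives periodic functions $q_i(t)\ge0$ with
\begin{equation}\label{reserve}
\dot q_i=\sum_j(B_{ij}-B_{ji}),\qquad m\equiv\sum_iq_i\le nM ,
\end{equation}
where $m$ is constant in time.

(c) \emph{A competing cycle.} For small $\delta>0$ put $s=1+\delta$ and
\begin{equation}
r(t)=p(t)+(\delta/s)q(t),\qquad Z=1+\delta m/s .
\end{equation}
The distribution $r(st)/Z$ has period $\tau/s$. By Eq.~\eqref{reserve}, it is transported by the currents $\tilde J(st)/Z$, where $\tilde J=sJ-\delta B$. We have $J\le\tilde J\le sJ$, and $\tilde J=J$ on stressed links.

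Since $r_i\ge p_i$, property (P1) shows that a stressed link carries its new current with an affinity $\tilde f\le f$. On an unstressed link, (P1) and (P2) provide an affinity with $1-e^{-\tilde f}\le s(1-e^{-f})$, or
\begin{equation}
\tilde f\le f-\ln[1-\delta(e^f-1)] .
\end{equation}
These affinities define an admissible protocol. For $\delta\le1$ and $\delta(e^{F_h}-1)\le1/2$, the unstressed links obey
\begin{equation}
\tilde J\tilde f\le Jf+\delta Jg(f)+C\delta^2Jf,
\end{equation}
with $C$ depending only on $F_h$. On these links convexity gives $\mu_\alpha g(f)\le\eta Xf/F_\alpha$. Also $L_c+\mu L_h\le\eta\Delta S$, because $G>0$. With Eq.~\eqref{Lambda} we obtain
\begin{align}
\sum_\alpha\mu_\alpha\int_\alpha\sum\tilde J\tilde f\,\mathrm{d}t\le{}&L_c+\mu L_h+\delta\eta X(\Lambda-M)\nonumber\\
&+C\delta^2\eta\Delta S.\label{cost}
\end{align}

To estimate the new entropy change $\Delta\tilde S$, extend $S$ to unnormalized vectors by $S(r)=-\sum_ir_i\ln(r_i/\sum_jr_j)$. This function is concave and homogeneous, with partial derivatives $-\ln(r_i/\sum_jr_j)\ge0$. Hence $S(r^B)\ge S(p^B)$ and $S(r^A)\le S(p^A)+\delta mx/s$, so that
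\begin{equation}\label{entropy}
sZ\Delta\tilde S\ge s\Delta S-\delta mx .
\end{equation}
For the new cycle, $Z\tau\tilde G$ equals $\eta sZ\Delta\tilde S$ minus the left side of Eq.~\eqref{cost}. Therefore
\begin{equation}\label{gain}
Z\tau\tilde G\ge\tau G+\delta\eta\big[(1-C\delta)\Delta S-mx-X(\Lambda-M)\big].
\end{equation}

(d) \emph{Optimality.} Write $\sup G=(1+\gamma)G$, so that $\gamma\to0$ along the sequence. From $Z\le1+\delta m$ and $\tau G\le\eta\Delta S$ we have
\begin{equation}
Z\tau\tilde G\le\tau G+[\gamma+(1+\gamma)\delta m]\,\eta\Delta S .
\end{equation}
Compare this with Eq.~\eqref{gain}, and use $m(x+\Delta S)\le XM$, which follows from Eqs.~\eqref{X} and \eqref{reserve}. The result is
\begin{equation}\label{key}
(1-C\delta-\gamma/\delta)\,\Delta S\le(1+\gamma)X\Lambda .
\end{equation}
The constant $C$ is the same for all cycles of the sequence, including those of vanishing period. Letting $\gamma\to0$ and then $\delta\to0$ gives $[1-o(1)]\Delta S\le X\Lambda$.

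It remains to compare the two thresholds. Since $(e^y-1)^2\ge y^2e^y$, we have $g^2\ge y^2g'$, so $1/y-1/g(y)$ is nonincreasing. Equation~\eqref{threshold} then gives
\begin{equation}
\frac1{F_c}-\frac1{F_h}\ge\frac1{g(F_c)}-\frac1{g(F_h)}=\frac1X .
\end{equation}
Thus $[1-o(1)]\Delta S+L_h\le X(L_c+L_h)/F_c$, and in the limit
\begin{equation}\label{zbound}
z_\ast\ge F_c/X .
\end{equation}
It follows that $\eta X=g(F_c)\le g(Xz_\ast)$. By Eq.~\eqref{N}, this means $N(\varepsilon_\ast)\le\phi(Xz_\ast)$. Because $N$ increases and $z$ decreases, the equation
\begin{equation}\label{implicit}
N(\varepsilon)=\phi\big(Xz(\varepsilon)\big)
\end{equation}
has a unique root $\varepsilon_X$ in $(0,\varepsilon_c)$, and $\varepsilon_\ast\le\varepsilon_X$. The root is continuous and strictly increasing in $X$. It equals $\varepsilon_0$ at $X=0$ and tends to $\varepsilon_c$ as $X\to\infty$.

For an explicit form, use $1/\phi(y)\ge1-y/2$ in Eq.~\eqref{implicit}. This gives $1-1/N\le Xz/2$. We have $1-1/N=(\varepsilon^2+3\varepsilon-2\varepsilon_c)/[\varepsilon(1+\varepsilon_c)]$ and $\varepsilon(1+\varepsilon_c)z\le\varepsilon_c-\varepsilon$. Hence $\varepsilon_X^2+3\varepsilon_X-2\varepsilon_c\le X(\varepsilon_c-\varepsilon_X)/2$.

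We arrive at our main result. \emph{For any rates obeying Eq.~\eqref{rates}, under link control and with $\chi_m$ finite, every maximizing sequence that obeys Eq.~\eqref{X} satisfies}
\begin{equation}\label{main}
\varepsilon_\ast\le\varepsilon_X\le\frac{\sqrt{(6+X)^2+8(4+X)\varepsilon_c}-(6+X)}{4}.
\end{equation}
By continuity, $X$ may be taken as the upper limit of $n(x+\Delta S)$. Both bounds reduce to Eq.~\eqref{LD} at $X=0$. At fixed $X$, both behave as $\sqrt{(2+X/2)\varepsilon_c}$ when $\varepsilon_c\to\infty$.

\emph{Accessibility of the bounds}.--Consider two states $0$ and $1$ with Arrhenius rates of extreme load sharing, $k^c_{01}=1$ and $k^h_{10}=\kappa$. The reverse rates follow from Eq.~\eqref{rates}. Put $\ell=\ln(p_0/p_1)$. The cold current $0\to1$ and the hot current $1\to0$ are
\begin{equation}
J_c=p_0(1-e^{-f_c}),\qquad J_h=\kappa p_1(1-e^{-f_h}).
\end{equation}

Infinitesimal cycles suffice to maximize $\chi$, as Ref.~\cite{Erdman} found for the power. Indeed, almost every value of $p_1$ between $p_1^A$ and $p_1^B$ is crossed in (S1), and in the opposite direction in (S3). Pairing the first crossings defines a family of infinitesimal cycles. Their entropy changes add up to $\Delta S$, while their entropy productions and durations add up to at most $L_c$, $L_h$ and $\tau$. Inequality~\eqref{linear} for infinitesimal cycles therefore passes to the whole cycle, with the same $\chi_m$. Choosing $\varepsilon=R/P$ in it gives $\chi\le\chi_m$.

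An infinitesimal cycle with cold current $0\to1$ cools if $0<f_c<\ell$, and then
\begin{equation}\label{chi2}
\frac{\chi}{T_c}=\frac{(\ell-f_c)^2}{[(\ell+f_h)/\varepsilon_c+f_c+f_h](J_c^{-1}+J_h^{-1})}.
\end{equation}
In the opposite orientation, cooling requires $y\equiv-\ell-f_c>0$, and the cold current is at most $e^{-y}(1-e^{-f_c})$. Such a cycle has
\begin{equation}
\frac{\chi}{T_c}\le\frac{y^2e^{-y}(1-e^{-f_c})}{y/\varepsilon_c+f_c}\le\min(1,\varepsilon_c).
\end{equation}
Equation~\eqref{chi2} with $\ell=\ln\kappa$ and $f_c=f_h=1$ exceeds this value for all $\varepsilon_c$ once $\kappa$ is large. We may thus keep the first orientation. There $\chi/T_c\le\varepsilon_c(\ell-f_c)\min(f_c,\kappa f_h,\kappa e^{-\ell})$, and $\chi\to0$ as $f_h\to\infty$ at bounded $\ell$. The maximum is consequently attained at an interior point.

At that point $G=(\eta\ell-f_c-\mu f_h)/(J_c^{-1}+J_h^{-1})$ is stationary in $f_c$, $f_h$ and $\ell$. With $u_\alpha=e^{f_\alpha}-1$, this gives
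\begin{align}
G&=u_cJ_c=\mu u_hJ_h,\label{st1}\\
\eta\ell&=g(f_c)+\mu g(f_h),\label{st2}\\
\mu p_0u_h&=\eta+p_1u_c.\label{st3}
\end{align}
Equation~\eqref{st2} implies $u_c\le\eta\ell$ and $f_c\le\ell/2$. Equation~\eqref{st3} then implies $\eta\le\mu u_h\le2\eta$, whence $f_h\ge1-e^{-f_h}\ge\eta$. Inserting these estimates and $J_c\le p_0u_c$ into Eq.~\eqref{st1}, we find $\ell^2e^\ell\ge\kappa$. So $\ell\to\infty$ as $\kappa\to\infty$, uniformly in $\varepsilon_c$.

Next, Eqs.~\eqref{mu} and \eqref{z} give $2\mu\ge1-z_\ast=(\ell-f_c)/(\ell+f_h)$. Since $\mu f_h\le2$, this yields $\mu\ge1/4-2/\ell$. From $g(f_c)\ge\eta(\ell-4)$ and the concavity of $g^{-1}$ we have $f_c\ge\eta\,g^{-1}(\ell-4)$. Hence
\begin{equation}
\rho\equiv f_h/f_c\le2/[\mu\,g^{-1}(\ell-4)]\to0,
\end{equation}
again uniformly in $\varepsilon_c$.

Equations~\eqref{N} and \eqref{st2} give $N(\varepsilon_\ast)=(u_c+\mu u_h)/(f_c+f_h)$. Moreover $f_h-\mu u_h\le\eta f_h\le f_h^2\le2\rho^2(u_c-f_c)$. Therefore
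\begin{equation}
N(\varepsilon_\ast)-1\ge\frac{1-2\rho^2}{1+\rho}\,[\phi(f_c)-1].
\end{equation}
The convexity of $\phi$ and $(1+\rho)f_c\ge\ell z_\ast$ now yield $N(\varepsilon_\ast)\ge\phi(b\ell z_\ast)$, where $b=(1-2\rho^2)/(1+\rho)^2\to1$. For this refrigerator $X=-\ln p_1=\ell+o(1)$. We conclude that
\begin{equation}\label{sharp}
\varepsilon_{[1-o(1)]X}\le\varepsilon_\ast\le\varepsilon_X\qquad(\kappa\to\infty),
\end{equation}
uniformly in $\varepsilon_c$. Thus $\varepsilon_X$ in Eq.~\eqref{main} cannot be replaced by $\varepsilon_{\theta X}$ for any constant $\theta<1$, at any temperature ratio. For large $\kappa$, one and the same substance violates Eq.~\eqref{LD} for all $\varepsilon_c$. Since $\varepsilon_\ast\to\varepsilon_c$ as $\kappa\to\infty$, no bound for this class that depends only on the temperatures can improve on the Carnot value.

The same substance shows that Eq.~\eqref{fixed} is sharp for every $F$ and $\varepsilon_c$. Fix $p_1^A<p_1^B<1/2$. Backtracking only adds time and dissipation, so the strokes may be taken monotonic. Minimizing $\int f_\alpha\mathrm{d}p_1$ at a given duration $\int\mathrm{d}p_1/J_\alpha$ is a convex problem, solved by $u_\alpha J_\alpha=\lambda_\alpha$ with constant $\lambda_\alpha>0$. The figure of merit vanishes as either $\lambda_\alpha\to0$ or as $\lambda_h\to\infty$, and cooling stops for large $\lambda_c$. A maximum therefore exists. It satisfies Eq.~\eqref{st1} at each $p_1$, and Eq.~\eqref{st2} after integration over $p_1$.

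Now let $\kappa\to\infty$ and shrink the interval to a point with given $\ell>0$. The trial values $f_c=\ell/2$, $f_h=1$ keep $\chi_m$ away from zero, while $J_c\le1$ keeps $R$ bounded. Hence $\varepsilon_\ast$, $\mu$ and $G$ stay bounded and away from zero. By Eq.~\eqref{st1}, $f_h\to0$ and $f_c$ becomes constant along the stroke. In the limit $z_\ast=f_c/\ell$ and $N(\varepsilon_\ast)=\phi(f_c)$, which is equality in Eq.~\eqref{fixed}. These relations say that $\varepsilon_\ast=\varepsilon_\ell$, so $f_c$ takes every positive value as $\ell$ varies.

\emph{Conclusion}.--We have bounded the COP at maximum figure of merit directly from the master equation, for arbitrary monotonic rates and at arbitrary speed. The low-dissipation bound fails in this class and is replaced by Eqs.~\eqref{fixed} and \eqref{main}. The argument also covers heat engines. When the reservoirs are exchanged and $\mu=T_c/T_h$, the quantity $T_hG$ is the power output and $1-\mu/(1-z_\ast)$ is the efficiency. Equation~\eqref{zbound} then bounds the efficiency at maximum power by $(\eta_CX-F)/(X-F)$, where $g(F)=\eta_CX$. This tends to $\eta_C/(2-\eta_C)$ as $X\to0$. Two questions remain open for graphs with loops: whether the factor $n$ can be reduced, and whether Eq.~\eqref{main} holds under level control, for which we have proved only Eq.~\eqref{fixed}.

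\end{document}
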